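\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\infs}[1]{[#1]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Cl}{\mathbf{C}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sbst}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ext}{{}^\frown}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Impl}{\Rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}

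\title[Superfilters and the higher Ramsey Theorems]{Superfilters and the higher Ramsey Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theorems of Ramsey, Nash-Williams, Galvin, Galvin--Prikry, and
Silver become properties of a superfilter when the monochromatic set
is required to belong to it. We determine, in ZFC and level by level,
all implications among these properties. For $\alpha\ge 2$, the
property for clopen colorings of rank $\alpha$ implies the one for
rank $\beta$ if, and only if, $\beta<\alpha\cdot\omega$. The same law
governs the Borel hierarchy. In particular, the property for open
colorings extends to all Borel colorings of finite rank, and no
further. Each of the five theorems gives a strictly stronger property
than its predecessor, and we obtain a complete classification of the
Ramsey properties given by Borel pointclasses. We also prove that a
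conjecture of Samet and Tsaban on superfilters is equivalent to the
existence of a rapid $P$-point, and is thus independent of ZFC.
\end{abstract}

\maketitle

\section{A hierarchy of Ramsey Theorems}

Color the pairs of natural numbers with two colors, and Ramsey's
Theorem \cite{Ramsey} provides an infinite monochromatic set. The same
is true when one colors the sets of any fixed finite size. It remains
true for colorings of the infinite sets, provided that a color class
is clopen (Nash-Williams \cite{NW}), open (Galvin, see \cite{GP}),
Borel (Galvin and Prikry \cite{GP}), or analytic (Silver
\cite{Silver}). Todorcevic's book \cite{Tod} is a good reference for
all of these results. Each of them promises only that the
monochromatic set is infinite. Superfilters allow us to ask for more.

\begin{defn}
Let $\N=\{0,1,\dots\}$, and let $\infs{A}$ be the family of infinite
subsets of $A$. A \emph{superfilter} (or \emph{coideal}) is a nonempty
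family $\cS\sbst\roth$ which is closed under supersets, and contains
$A$ or $B$ whenever it contains $A\cup B$.
\end{defn}

All ultrafilters in this paper are nonprincipal, and are thus
superfilters. The space $\roth$ has the topology inherited from
$2^\N$, and we identify a subset of it with a coloring in two colors.

\begin{defn}
A set $H\in\roth$ is \emph{monochromatic} for $G\sbst\roth$ if
$\infs{H}\sbst G$ or $\infs{H}\cap G=\emptyset$. For a family $\Gamma$
of subsets of $\roth$, a superfilter $\cS$ is \emph{$\Gamma$-Ramsey}
if for all $A\in\cS$ and $G\in\Gamma$, some $H\in\cS$ with $H\sbst A$
is monochromatic for $G$.
\end{defn}

The Borel colorings are graded by the classes $\bS^0_\alpha$,
$1\le\alpha<\omega_1$. The clopen ones are graded by their rank, which
extends the notion of dimension. For $X\in\roth$, let
$X^-=X\sm\{\min X\}$.

\begin{defn}\label{Calpha}
Let $\Cl_0=\{\emptyset,\roth\}$. For $0<\alpha<\omega_1$,
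$\Cl_\alpha$ is the family of all sets of the form
$$\{X\in\roth : X^-\in G_{\min X}\},$$
where $G_0,G_1,\dots\in\bigcup_{\beta<\alpha}\Cl_\beta$.
\end{defn}

By induction, the classes $\Cl_\alpha$ form an increasing sequence of
Boolean algebras. We write $\Cl_{<\alpha}$ and $\bS^0_{<\alpha}$ for
the unions of the classes with index smaller than $\alpha$.

\begin{exam}
\mbox{}
\begin{enumerate}
\item For finite $n$, $\Cl_n$ consists of the colorings which depend
only on the first $n$ elements. Thus, every superfilter is
$\Cl_1$-Ramsey, and $\Cl_2$-Ramsey is the relation $\cS\to(\cS)^2_2$.
\item A coloring of the finite sets $s$ with $|s|=\min s+1$ gives a
member of $\Cl_\omega$.
\item $\Cl_{<\omega_1}$ is the family of all clopen sets.
\end{enumerate}
\end{exam}

Which of these properties imply which? Samet and Tsaban \cite{ST} call
a superfilter $\cS$ \emph{shrinkable} if for each decreasing sequence
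of sets $S_n\in\cS$ there is $S\in\cS$ with $S\sm S_n\notin\cS$ for
all $n$. They prove that a shrinkable superfilter satisfying
$\cS\to(\cS)^2_2$ is selective. By a theorem of Mathias
\cite{Mathias}, it is then Ramsey for all analytic colorings. Thus,
for shrinkable superfilters, and in particular for ultrafilters, the
entire hierarchy from $\Cl_2$ on collapses. Farah \cite{Farah}
extended Mathias's Theorem to semiselective superfilters.

Much less was known for arbitrary superfilters. The relation for pairs
implies the ones for all finite dimensions \cite{FMRS,HMTU}, and even
the property for analytic colorings does not imply semiselectivity
\cite[Example 2.2]{Farah}. The properties in between are studied in
the recent papers \cite{CDU,Pelayo}. In particular, Cano, Di Prisco,
and Uzc\'ategui leave open the passage from open colorings to Borel or
analytic ones (see Question 4.20 of \cite{CDU} and the discussion
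preceding it). The following two theorems give a complete answer.

\begin{thm}\label{lift}
Let $\cS$ be a superfilter, and let $\alpha<\omega_1$.
\begin{enumerate}
\item If $\alpha\ge 2$ and $\cS$ is $\Cl_\alpha$-Ramsey, then $\cS$ is
$\Cl_\beta$-Ramsey for all $\beta<\alpha\cdot\omega$.
\item If $\alpha\ge 1$ and $\cS$ is $\bS^0_\alpha$-Ramsey, then $\cS$
is $\bS^0_\beta$-Ramsey for all $\beta<\alpha\cdot\omega$. For
$\alpha\ge 2$, it suffices that $\cS$ be $\bD^0_\alpha$-Ramsey.
\end{enumerate}
\end{thm}

\begin{thm}\label{sharp}
Let $\lambda=\omega^\gamma$, where $1\le\gamma<\omega_1$. There are:
\begin{enumerate}
\item An analytic superfilter which is $\Cl_{<\lambda}$-Ramsey but not
$\Cl_\lambda$-Ramsey.
\item A superfilter which is Ramsey for clopen colorings, but not for
open ones.
\item A superfilter which is $\bS^0_{<\lambda}$-Ramsey but not
$\bD^0_\lambda$-Ramsey.
\item A superfilter which is Ramsey for Borel colorings, but not for
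analytic ones.
\end{enumerate}
\end{thm}

The ordinals $\omega^\gamma$ are those closed under addition, and
$\alpha\cdot\omega$ is the first of them above $\alpha$. Thus, the two
theorems match.

\begin{cor}
Let $\alpha$ and $\beta$ be nonzero countable ordinals. The following
are equivalent, where in \textup{(3)} we assume that $\alpha\ge 2$:
\begin{enumerate}
\item $\beta<\alpha\cdot\omega$.
\item Every $\bS^0_\alpha$-Ramsey superfilter is $\bS^0_\beta$-Ramsey.
\item Every $\Cl_\alpha$-Ramsey superfilter is
$\Cl_\beta$-Ramsey.\qed
\end{enumerate}
\end{cor}

\begin{cor}\label{five}
The theorems of Ramsey, Nash-Williams, Galvin, Galvin--Prikry, and
Silver define five properties of superfilters, each strictly stronger
than the previous one.\qed
\end{cor}

We know of no earlier result separating two of these five properties.
Theorem \ref{lift} is proved in Section \ref{seclift}, and Theorem
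\ref{sharp} in Sections \ref{secself} and \ref{sectree}. In Section
\ref{secwadge} we extend the classification to all Borel pointclasses,
and in Section \ref{secsel} we settle the conjecture posed in
\cite{ST}.

\section{Lifting to higher ranks}\label{seclift}

Let $\Fin$ be the family of finite subsets of $\N$. For $A\sbst\N$,
let $A/m=\{n\in A : n>m\}$. For $s\in\Fin$, let $A/s=A/\max s$, with
$A/\emptyset=A$. We write $s\sqsubseteq X$ if $s$ is an initial
segment of $X$. The clopen sets $[s]=\{X\in\roth : s\sqsubseteq X\}$
form a base for the topology. The set of the first $l$ elements of $X$
is $X\rest l$, and $X^{(l)}=X\sm(X\rest l)$.

Let $G\in\Cl_\alpha$. Unwinding Definition \ref{Calpha}, we obtain
ordinals $r(s)\le\alpha$ and \emph{sections} $G_s\in\Cl_{r(s)}$, for
$s\in\Fin$, with the following properties. First, $G_\emptyset=G$ and
$r(\emptyset)=\alpha$. Second, for $X\in\infs{\N/s}$,
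$$s\cup X\in G\iff X\in G_s.$$
Third, for $n\in\N/s$ we have $r(s\cup\{n\})<r(s)$, unless both are
$0$.

The proof of Theorem \ref{lift} rests on treating countably many
colorings at once.

\begin{defn}
A set $H\in\roth$ \emph{decides} $G$ if $H/m$ is monochromatic for
$G$, for some $m$. A superfilter $\cS$ \emph{decides} $\Gamma$ if for
all $A\in\cS$ and $G_0,G_1,\dots\in\Gamma$, some $H\in\cS$ with
$H\sbst A$ decides every $G_i$.
\end{defn}

If $H$ decides $G$, then so do its infinite subsets. A superfilter
which decides $\Gamma$ is $\Gamma$-Ramsey, since $H\in\cS$ implies
$H/m\in\cS$.

\begin{lem}\label{thin}
Assume that $\cS$ is $\Cl_2$-Ramsey, $A\in\cS$, and $f:\N\to\N$. There
is $H\in\cS$ such that $H\sbst A$, and $f(m)<n$ for all $m<n$ in $H$.
\end{lem}
\begin{proof}
Color a pair $m<n$ according to whether $f(m)<n$. Every infinite set
contains a pair for which this holds.
\end{proof}

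\begin{lem}\label{climb}
Let $\Gamma_\delta$ stand for $\Cl_\delta$ for all $\delta$, or for
$\bS^0_\delta$ for all $\delta$, and let $2\le\beta<\omega_1$. If
$\cS$ is $\Cl_2$-Ramsey and decides $\Gamma_{<\beta}$, then $\cS$
decides $\Gamma_\delta$ for all $\delta<\beta\cdot\omega$.
\end{lem}
\begin{proof}
Let $A\in\cS$ and $G_0,G_1,\dots\in\Gamma_{\beta+\gamma}$. We find
$H\in\cS$, $H\sbst A$, such that each $G_i$ agrees on $\infs{H/i}$
with a member of $\Gamma_{1+\gamma}$.

Consider first the clopen hierarchy. Let $r_i$ and $(G_i)_s$ be the
ordinals and the sections associated with $G_i$. Take $H\in\cS$,
$H\sbst A$, deciding all $(G_i)_s$ with $r_i(s)<\beta$. For each $m$,
there are only finitely many pairs $(i,s)$ with $i\le m$ and
$s\sbst[0,m]$. Thus, by Lemma \ref{thin}, we may assume that $H/s$ is
monochromatic for $(G_i)_s$ whenever $\emptyset\neq s\sbst H/i$ and
$r_i(s)<\beta$. By induction on $\delta$, if $s\sbst H/i$ and
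$r_i(s)=\beta+\delta$, then $(G_i)_s$ agrees on $\infs{(H/i)/s}$ with
a member of $\Cl_{1+\delta}$. Take $s=\emptyset$.

For the Borel hierarchy, enlarge the family of the sets $G_i$ to a
countable family in which each member of class $\bS^0_\xi$,
$\xi\ge\beta$, is a union of complements of members of lower classes.
Let $E_0,E_1,\dots$ list its members from $\bS^0_{<\beta}$. Take
$H\in\cS$, $H\sbst A$, deciding all sets $\{X : s\cup X\in E_j\}$. By
Lemma \ref{thin}, we may assume that $H/s$ is monochromatic for this
set whenever $s\sbst H$ and $j\le\max s$. Then each $E_j$ is clopen
relative to $\infs{H}$. By induction on $\delta$, the members of class
$\bS^0_{\beta+\delta}$ are $\bS^0_{1+\delta}$ relative to $\infs{H}$.

It follows that if $\cS$ decides $\Gamma_{1+\gamma}$, then it decides
$\Gamma_{\beta+\gamma}$. As $\cS$ decides $\Gamma_1$, we reach all
finite levels if $\beta$ is finite, and the levels
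$\beta,\beta\cdot 2,\dots$ if $\beta$ is infinite.
\end{proof}

The next argument extends the usual proof that sequences in $2^\N$
have monotone, hence convergent, subsequences. For pairs, compare
\cite{FMRS,HMTU}.

\begin{lem}\label{decclopen}
Let $2\le\alpha<\omega_1$. Every $\Cl_\alpha$-Ramsey superfilter
decides $\Cl_{<\alpha}$.
\end{lem}
\begin{proof}
Let $E_0,E_1,\dots\in\Cl_{<\alpha}$, and let $\chi_j$ be the
characteristic function of $E_j$. Let $G$ be the set of all $X$ such
that, for $m=\min X$,
$$(\chi_j(X))_{j<m}\le_{\mathrm{lex}}(\chi_j(X^-))_{j<m}.$$
For fixed $m$, this is a condition on $X^-$ of class $\Cl_{<\alpha}$.
Thus, $G\in\Cl_\alpha$. It suffices to show that a set $H$
monochromatic for $G$ decides every $E_j$. Replacing all $E_j$ by
their complements if necessary, we may assume that the displayed
inequality holds for all $X\in\infs{H}$.

We use induction on $j$. Take $k\ge j$ such that $H/k$ is
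monochromatic for $E_0,\dots,E_{j-1}$. For $X\in\infs{H/k}$, the
inequality shows that $X\in E_j$ implies $X^-\in E_j$. If
$\infs{H/k}\cap E_j=\emptyset$, we are done. Otherwise, there is a
nonempty finite $s\sbst H/k$ with $[s]\sbst E_j$. For each
$Y\in\infs{H/s}$ we have $s\cup Y\in E_j$. Removing the elements of
$s$ one by one, we see that $Y\in E_j$.
\end{proof}

\begin{lem}\label{decborel}
Let $2\le\alpha<\omega_1$ and $E_0,E_1,\dots\in\bS^0_{<\alpha}$. There
are finite Boolean combinations $G_0,G_1,\dots$ of members of
$\bS^0_{<\alpha}$ such that each set monochromatic for
$G=\{X : X^-\in G_{\min X}\}$ decides every $E_i$.

In particular, every $\bD^0_\alpha$-Ramsey superfilter decides
$\bS^0_{<\alpha}$.
\end{lem}
\begin{proof}
Enlarging the sequence, we may assume that each $E_i$ is open or is a
union of complements of sets $E_j$ of lower classes. Let $G_m$ be the
set of all $Y$ such that, for all $i\le m$ and $s\sbst[0,m]$,
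\begin{equation}\label{shift}
s\cup Y\in E_i\iff s\cup Y^-\in E_i.
\end{equation}
Let $H$ be monochromatic for $G$. For $m\in H$, the Galvin--Prikry
Theorem gives $Y\in\infs{H/m}$ which is monochromatic for the finitely
many Borel sets $\{Z : s\cup Z\in E_i\}$ involved in the definition of
$G_m$. Then $\{m\}\cup Y\in G$. Thus, $\infs{H}\sbst G$, and
\eqref{shift} holds for all $m\in H$, $i\le m$, $s\sbst[0,m]$, and
$Y\in\infs{H/m}$.

We prove, by induction on the class of $E_i$, that for such $m$, $i$,
and $s$, the truth of ``$s\cup Y\in E_i$'' does not depend on
$Y\in\infs{H/m}$. Assume that $s\cup Y\in E_i$ for one such $Y$. Then
there is a nonempty $u\sqsubseteq Y$ such that
$$s\cup u\cup Z\in E_i\quad\text{for all }Z\in\infs{H/u}.$$
This is clear if $E_i$ is open. Otherwise, there is $E_j$ of lower
class with $s\cup Y\in\roth\sm E_j\sbst E_i$. Take $u$ with
$\max u\ge j$, and apply the induction hypothesis to $\max u$, $j$,
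and $s\cup u$.

Now let $Y'\in\infs{H/m}$ be arbitrary, and set $Z=Y'/u$. Finitely
many applications of \eqref{shift} give $s\cup Z\in E_i$, and finitely
many more give $s\cup Y'\in E_i$.
\end{proof}

It remains to treat $\alpha=1$ in Theorem \ref{lift}(2). The coloring
used in Lemma \ref{decborel} is not open, and a different argument is
needed. The notions introduced for it are used again in Section
\ref{secself}.

A \emph{node} is a pair $v=(i,s)$ in $V=\N\times\Fin$. Its \emph{size}
is $\max(\{i\}\cup s)$. For $u\in\Fin$, let $v\ext u=(i,s\cup u)$, and
write $v\ext n$ for $v\ext\{n\}$.

\begin{defn}\label{respect}
A \emph{ranking} of $F\sbst V$ is a function $\rho$ from $V$ into a
linear order with least element $0$ and greatest element
$\infty\neq 0$, such that $F=\rho^{-1}(0)$. A number $n>m$
\emph{respects $\rho$ at $m$} if, for all nodes $v\notin F$ and $w$ of
size at most $m$:
\begin{enumerate}
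\item[(a)] If $\rho(v)=\infty$, then $\rho(v\ext n)=\infty$.
\item[(b)] If $\rho(v)<\infty$, then $\rho(v\ext n)<\rho(v)$.
\item[(c)] If $\rho(w)<\rho(v)$, then $\rho(w)\le\rho(v\ext n)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{Urank}
Let $\cU$ be an ultrafilter and $F\sbst V$. There is a ranking
$\rho:V\to\omega_1\cup\{\infty\}$ of $F$ such that, for each $m$, the
set of numbers respecting $\rho$ at $m$ is in $\cU$. Moreover, the
values $\rho(i,s)$, $s\in\Fin$, depend only on $\cU$ and on
$\{s : (i,s)\in F\}$.
\end{lem}
\begin{proof}
Define recursively
$$R_\xi=F\cup\Bigl\{v : \bigl\{n : v\ext n\in\textstyle\bigcup_{\eta<\xi}R_\eta\bigr\}\in\cU\Bigr\}.$$
These sets increase, and stabilize at some countable stage $\theta$.
Let $\rho(v)$ be the least $\xi$ with $v\in R_\xi$, or $\infty$ if
there is none. Fix $v\notin F$ and $w$. Each of (a), (b), and (c)
holds for a set of numbers $n$ in $\cU$: (a) since
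$v\notin R_{\theta+1}$, (b) since $v\in R_{\rho(v)}$, and (c) since
$v\notin R_{\rho(w)}$. There are only finitely many nodes of size at
most $m$.
\end{proof}

Having an ordinal valued ranking is a complicated property of a set.
The point of the next proof is that ill-founded rankings serve equally
well.

\begin{lem}\label{decopen}
Every $\bS^0_1$-Ramsey superfilter decides $\bS^0_1$.
\end{lem}
\begin{proof}
Let $\cS$ be $\bS^0_1$-Ramsey, $A\in\cS$, and $O_0,O_1,\dots$ be open.
Let $F=\{(i,s) : [s]\sbst O_i\}$. Let $\cT$ be the family of all
$Y\in\roth$ for which there is a ranking $\rho:V\to\Q\cap[0,1]$ of $F$
(with $1$ in the role of $\infty$) such that, for each $m$, all but
finitely many $n\in Y$ respect $\rho$ at $m$.

The family $\cT$ is analytic, and is closed under infinite subsets.
Every infinite set $B$ contains a member of $\cT$. Indeed, apply Lemma
\ref{Urank} to an ultrafilter containing $B$, take an infinite subset
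of $B$ almost contained in the countably many resulting members of the
ultrafilter, and embed the range of the ranking in $\Q\cap[0,1]$.

\begin{claim}
There is $Y\in\cS\cap\cT$ with $Y\sbst A$.
\end{claim}
\begin{proof}
We use the argument of Greb\'ik and Vidny\'anszky \cite{GV}; see also
\cite{CDU}. Let $\cT$ be the projection of a closed set
$D\sbst 2^\N\times\N^\N$. Let $K$ be the set of all
$X=\{x_0<x_1<\cdots\}$ for which there is $(Z,y)\in D$ such that
$X\sbst Z$ and $y(l)\le x_l$ for all $l$. If a sequence in $K$
converges in $\roth$, then the witnesses are bounded in each
coordinate, and thus have a convergent subsequence. Hence, $K$ is
closed. Moreover, $K\sbst\cT$, and each member of $\cT$ has a subset
in $K$. Take $Y\in\cS$, $Y\sbst A$, monochromatic for $K$. As $Y$ has
a subset in $K$, we have $Y\in K$.
\end{proof}

Let $\rho$ witness that $Y\in\cT$. Let $W$ be the set of nodes $v$
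such that $\rho(v)<1$ and the values of $\rho$ below $\rho(v)$ are
well-ordered. Then $F\sbst W$, and for each node $v$ the following
hold for all but finitely many $n\in Y$:
\begin{enumerate}
\item If $v\in W\sm F$, then $v\ext n\in W$ and
$\rho(v\ext n)<\rho(v)$.
\item If $v\notin W$, then $v\ext n\notin W$.
\end{enumerate}
Indeed, (1) follows from (b). If $\rho(v)=1$, then (2) follows from
(a). If $v\notin W$ and $\rho(v)<1$, then there is an infinite
decreasing sequence of values below $\rho(v)$. Thus, there is
$w\notin W$ with $\rho(w)<\rho(v)$, and (2) follows from (c).

By Lemma \ref{thin}, there is $H\in\cS$, $H\sbst Y$, such that (1) and
(2) hold whenever $m<n$ are in $H$ and $v$ has size at most $m$. Fix
$i$, and $m\in H$ with $m\ge i$. For $X\in\infs{H/m}$, consider the
nodes $(i,X\rest l)$, $l\in\N$. If $(i,\emptyset)\in W$, then their
ranks decrease in a well-ordered set until $F$ is reached, and thus
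$X\in O_i$. If $(i,\emptyset)\notin W$, then none of them is in $F$,
and thus $X\notin O_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
In all cases, $\cS$ is $\Cl_2$-Ramsey. For $\alpha\ge 2$, use Lemma
\ref{decclopen} or Lemma \ref{decborel}, and then Lemma \ref{climb}
with $\beta=\alpha$. For $\alpha=1$ in (2), use Lemma \ref{decopen},
and then Lemma \ref{climb} with $\beta=2$.
\end{proof}

\section{Monochromatic sets that describe themselves}\label{secself}

We now prepare the proof of Theorem \ref{sharp}. Given a coloring, we
build a monochromatic set by following a \emph{guide}. The guide, and
hence the set itself, can be recovered from the coloring and any far
enough infinite subset of the set. The cost of this recovery is about
the complexity of the coloring.

\begin{defn}
A \emph{clopen code} is a partial function $c:\Fin\to\{0,1\}$ such
that each $X\in\roth$ has an initial segment in $\dom c$, and
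$c(s\cup\{n\})=c(s)$ for all $s\in\dom c$ and $n\in\N/s$. It codes the
clopen set $\bigcup\{[s] : c(s)=1\}$. A clopen code \emph{of height
$\alpha$} includes, in addition, a function $r:\Fin\to\alpha+1$ such
that $r^{-1}(0)=\dom c$, and $r(s\cup\{n\})<r(s)$ for all
$s\notin\dom c$ and $n\in\N/s$.

A \emph{guide} for $c$ is a function $t:\Fin\to\{0,1\}$ extending $c$.
Its \emph{bits} are its values. A number $n>m$ \emph{respects $t$ at
$m$} if $t(s\cup\{n\})=t(s)$ for all $s\sbst[0,m]$.
\end{defn}

\begin{defn}\label{borelcode}
A \emph{Borel code} consists of a set $O\sbst V$ and a well-founded
relation $\prec$ on $\N$. It determines sets
$$E_i=\bigcup_{(i,s)\in O}[s]\ \cup\ \bigcup_{j\prec i}(\roth\sm E_j),$$
and it codes $E_0$. A Borel code \emph{of height $\alpha$} includes,
in addition, a function $r:\N\to\alpha+1$ such that $r(j)<r(i)$
whenever $j\prec i$.

A \emph{guide} for the code is a ranking
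$\rho:V\to\omega_1\cup\{\infty\}$ whose zero set $F$ consists exactly
of the nodes $(i,s)$ satisfying at least one of the following:
\begin{enumerate}
\item $(i,s')\in O$ for some $s'\sqsubseteq s$.
\item $s\neq\emptyset$, and $\rho(j,s)=\infty$ for some $j\prec i$
with $j\le\max s$.
\end{enumerate}
Its \emph{bits} are the truth values of the statements
``$\rho(v)=0$'', ``$\rho(v)=\infty$'', and ``$\rho(v)\le\rho(w)$'',
for $v,w\in V$. Respecting $\rho$ is as in Definition \ref{respect}.
\end{defn}

Each clopen or Borel set has a code of the corresponding kind. Each
member of $\Cl_\alpha$ has a clopen code of height $\alpha$, and each
member of $\bS^0_\alpha$ has a Borel code of height $\alpha$.

A guide $t$ of either kind is \emph{admissible} for $B\in\roth$ if,
for each $m$, some $n\in B$ respects $t$ at $m$. In this case, let
$m_0=0$, let $m_{k+1}$ be the least element of $B$ which respects $t$
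at $m_k$, and set
$$H(B,t)=\{m_1,m_2,\dots\}.$$
We shall use two evident properties of $H=H(B,t)$:
\begin{enumerate}
\item[(H1)] Each $n\in H$ respects $t$ at every $m\in H\cup\{0\}$ with
$m<n$.
\item[(H2)] For each $n$, the truth value of ``$n\in H$'' is a fixed
Boolean function of finitely many bits of $B$ and of $t$.
\end{enumerate}

\begin{lem}\label{exist}
For each code and each $B\in\roth$, some guide for the code is
admissible for $B$.
\end{lem}
\begin{proof}
Fix an ultrafilter $\cU$ with $B\in\cU$. For a clopen code $c$, the
tree $\Fin\sm\dom c$ is well-founded. Extend $c$ recursively, letting
$t(s)$ be the value of $t(s\cup\{n\})$ for $\cU$-most $n$. For a Borel
code, proceed by recursion on $\prec$. Once the values $\rho(j,s)$ are
defined for all $j\prec i$, the set $\{s : (i,s)\in F\}$ is
determined, and Lemma \ref{Urank} provides the values $\rho(i,s)$. In
both cases, for each $m$, $\cU$-most numbers respect the guide at $m$.
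\end{proof}

\begin{lem}\label{selfclopen}
Let $t$ be a guide for a clopen code $c$, admissible for $B$, and let
$H=H(B,t)$. Let $m\in H\cup\{0\}$, $s\sbst[0,m]$, and
$X\in\infs{H/m}$. Then $t(s\cup(X\rest l))=t(s)$ for all $l$. In
particular, $H$ is monochromatic for the coded set.
\end{lem}
\begin{proof}
Use (H1) and induction on $l$. For the last assertion, take $m=0$ and
$s=\emptyset$.
\end{proof}

\begin{lem}\label{selfborel}
Let $\rho$ be a guide for a Borel code, admissible for $B$. Let
$F=\rho^{-1}(0)$ and $H=H(B,\rho)$. Let $m\in H\cup\{0\}$, let
$v=(i,s)$ and $w$ be nodes of size at most $m$, and let
$X=\{x_0<x_1<\cdots\}\in\infs{H/m}$. Then:
\begin{enumerate}
\item $\rho(v)<\infty$ if, and only if, $s\cup X\in E_i$. In
particular, $H$ is monochromatic for $E_0$.
\item Let $v_l=v\ext\{x_{2k} : k<l\}$ and
$w_l=w\ext\{x_{2k+1} : k<l\}$. Then $\rho(v)\le\rho(w)$ if, and only
if, for each $l$ with $w_l\in F$ there is $l'\le l$ with
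$v_{l'}\in F$.
\end{enumerate}
\end{lem}
\begin{proof}
By (H1), conditions (a)--(c) of Definition \ref{respect} apply at each
step below.

(1) We use induction on $i$, along $\prec$. Let
$s_l=s\cup(X\rest l)$. If $j\prec i$ and $j\le\max s_l$, then the
induction hypothesis applies to $\max(\{m\}\cup s_l)$, the node
$(j,s_l)$, and the set $X^{(l)}$. It gives
\begin{equation}\label{lower}
\rho(j,s_l)=\infty\iff s\cup X\notin E_j.
\end{equation}

Assume that $\rho(v)<\infty$. By (b), $(i,s_l)\in F$ for some $l$. In
case (1) of Definition \ref{borelcode}, it is immediate that
$s\cup X\in E_i$. In case (2), this follows from \eqref{lower}.

Assume that $\rho(v)=\infty$. By (a), no node $(i,s_l)$ is in $F$.
Thus, no $s'\sqsubseteq s\cup X$ has $(i,s')\in O$. For each
$j\prec i$, taking $l$ large we see that $\rho(j,s_l)<\infty$, and by
\eqref{lower}, $s\cup X\in E_j$. Hence, $s\cup X\notin E_i$.

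(2) Assume that $\rho(v)\le\rho(w)$. If $\rho(w)=\infty$, then by (a)
no $w_l$ is in $F$, and we are done. Let $\rho(w)<\infty$, and suppose
that $v_l\notin F$ and $\rho(v_l)\le\rho(w_l)<\infty$. Then
$w_l\notin F$, and by (b), $\rho(v_{l+1})<\rho(w_l)$. The nodes
$v_{l+1}$ and $w_l$ have size at most $x_{2l}$, and $x_{2l+1}$
respects $\rho$ at $x_{2l}$. By (c) and (b),
$\rho(v_{l+1})\le\rho(w_{l+1})<\infty$. Thus, the nodes $w_l$ do not
reach $F$ before the nodes $v_l$ do.

Assume that $\rho(w)<\rho(v)$. If $w_l\notin F$ and
$\rho(w_l)<\rho(v_l)$, then by (b) and (c),
$$\rho(w_{l+1})<\rho(w_l)\le\rho(v_{l+1}).$$
Thus, we reach $l$ such that $w_l\in F$, while $\rho(v_{l'})>0$ for
all $l'\le l$.
\end{proof}

\section{Superfilters of prescribed strength}\label{sectree}

We prove the four items of Theorem \ref{sharp} together. The
superfilter is generated by a tree of sets, in which every permitted
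coloring receives a monochromatic set below each vertex. The coloring
that defeats it traces the path of its argument through the tree, one
step further than the given vertex has determined.

Fix ordinals $1\le\alpha_0\le\alpha_1\le\cdots$ cofinal in $\lambda$
and smaller than it. In Case $(n)$ we prove item $(n)$ of the theorem.
The \emph{codes of level $k$} are:
\begin{enumerate}
\item In Case (1), the clopen codes of height $\alpha_k$.
\item In Case (2), all clopen codes.
\item In Case (3), the Borel codes of height $\alpha_k$.
\item In Case (4), all Borel codes.
\end{enumerate}
A code of level $k$ is given by finitely many subsets of fixed
countable sets: $\dom c$ and $c^{-1}(1)$, or $O$ and $\prec$, together
with the graph of $r$ in Cases (1) and (3). We thus view it as an
element $z$ of $2^\N$. We leave the coordinate $z(0)$ unused, and
allow it to take either value.

Enumerate the finite binary sequences as $\sigma_0,\sigma_1,\dots$.
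For $A=\{a_0<a_1<\cdots\}$ and $z\in 2^\N$, let
$$A[z]=\{a_l : \sigma_l\text{ is an initial segment of }z\}.$$

\begin{defn}
A \emph{path} of length $k$ is a sequence
$p=(z_0,t_0,\dots,z_{k-1},t_{k-1})$ with the following properties.
Let $A_0=\N$. For each $i<k$, $z_i$ is a code of level $i$, $t_i$ is a
guide for $z_i$ which is admissible for $A_i[z_i]$, and
$$A_{i+1}=H(A_i[z_i],t_i).$$
We write $A_p$ for $A_k$. Let $\cS$ be the family of all subsets of
$\N$ which contain $A_p$ for some path $p$.
\end{defn}

By Lemma \ref{exist}, a path of length $k$ can be extended using any
code of level $k$. By Lemmas \ref{selfclopen} and \ref{selfborel}, the
new set is monochromatic for the coded coloring. Each coloring in the
class required by the theorem has a code of every sufficiently large
level. Thus, each member of $\cS$ has a subset in $\cS$ which is
monochromatic for that coloring. Applying this to the colorings
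$\{X : \min X\in B\}$, $B\sbst\N$, we see that $\cS$ is a superfilter.
In Case (1), the paths of each length form a Borel set, on which
$p\mapsto A_p$ is a Borel map. Thus, in this case $\cS$ is analytic.

It remains to find a coloring, in the specified class, for which no
set $A_p$ is monochromatic.

Say that a statement holds for all \emph{sufficiently sparse}
$X\in\infs{A}$ if there is a nondecreasing $f:\N\to\N$ such that it
holds whenever $X=\{x_0<x_1<\cdots\}\sbst A$, $x_0>f(0)$, and
$x_{l+1}>f(x_l)$ for all $l$. This notion is preserved by finite
conjunctions.

\begin{lem}\label{sparse}
Assume that each $G_n$, $n\in\N$, contains all sufficiently sparse
$X\in\infs{A}$. Then all sufficiently sparse $X\in\infs{A}$ satisfy
$X^-\in G_{\min X}$, and $X^{(i)}\in G_i$ for all $i$.
\end{lem}
\begin{proof}
If $f_i$ works for $G_i$, then $f(n)=\max_{i\le n+1}f_i(n)$ is as
required.
\end{proof}

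Fix $m$, and let $P$ be the set of paths of length $m+1$. We view the
bits of $A_k$, $z_k$, and $t_k$, for $k\le m$, as functions from $P$
to $\{0,1\}$, and call any such function a \emph{bit}.

\begin{defn}
A pair $(G^0,G^1)$ of disjoint subsets of $\roth$ \emph{reads} a bit
$\psi$ if, for each $p\in P$, all sufficiently sparse
$X\in\infs{A_p}$ belong to $G^{\psi(p)}$. The bit is
\emph{$\Gamma$-readable} if it is read by a pair of members of
$\Gamma$.
\end{defn}

\begin{lem}\label{read}
Let $\Gamma$ be one of the classes $\Cl_\beta$, $\bS^0_\beta$, or
$\bP^1_1$.
\begin{enumerate}
\item A Boolean function of finitely many $\Gamma$-readable bits is
$\Gamma$-readable.
\item Assume that for each $p\in P$, $\psi(p)=\psi_n(p)$ for all but
finitely many $n\in A_p$. If all $\psi_n$ are $\Cl_{<\beta}$-readable,
then $\psi$ is $\Cl_\beta$-readable. If $\Gamma$ is $\bS^0_\beta$ or
$\bP^1_1$, and all $\psi_n$ are $\Gamma$-readable, then so is $\psi$.
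\item Let $y:P\to 2^\N$ have $\Gamma$-readable coordinates. Let $D^0$
and $D^1$ be disjoint subsets of $2^\N\times\roth$ such that, for each
$p\in P$, $(y(p),X)\in D^{\psi(p)}$ for all sufficiently sparse
$X\in\infs{A_p}$. If $\Gamma=\bS^0_\beta$ and
$D^0,D^1\in\bS^0_\delta$, then $\psi$ is
$\bS^0_{\beta+\delta}$-readable. If $\Gamma$ is $\bS^0_1$ or
$\bP^1_1$, and $D^0,D^1\in\Gamma$, then $\psi$ is $\Gamma$-readable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) $\Gamma$ is closed under finite unions and intersections.

(2) Let $(G_n^0,G_n^1)$ read $\psi_n$. By Lemma \ref{sparse}, the sets
$G^j=\{X : X^-\in G^j_{\min X}\}$ read $\psi$.

(3) Let $(G_i^0,G_i^1)$ read the $i$-th coordinate of $y$. By Lemma
\ref{sparse}, for each $p\in P$, all sufficiently sparse
$X\in\infs{A_p}$ satisfy
\begin{equation}\label{good}
(y(p),X)\in D^{\psi(p)},\quad\text{and}\quad
X^{(i)}\in G_i^{y(p)(i)}\text{ for all }i.
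\end{equation}
In each case, we define disjoint sets $G^0,G^1$ such that
\eqref{good} implies $X\in G^{\psi(p)}$.

For the first assertion, let $\Phi(X)(i)=1$ if $X^{(i)}\in G^1_i$, and
$0$ otherwise. Let $G^j=\{X : (\Phi(X),X)\in D^j\}$. As $\Phi$ is
$\bS^0_{\beta+1}$-measurable, $G^j\in\bS^0_{\beta+\delta}$.

For $\Gamma=\bS^0_1$, put $X$ in $G^j$ if there are a finite binary
sequence $\sigma$ and $s\sqsubseteq X$ such that
$X^{(i)}\in G_i^{\sigma(i)}$ for all $i<|\sigma|$, and
$\{x\}\times[s]\sbst D^j$ for all $x\in 2^\N$ extending $\sigma$.
These sets are open. They are disjoint, since any two sequences
$\sigma$ witnessing membership of the same $X$ are compatible.

For $\Gamma=\bP^1_1$, put $X$ in $G^j$ if $X^{(i)}\in G_i^0\cup G_i^1$
for all $i$, and for each $x\in 2^\N$, either $(x,X)\in D^j$ or
$X^{(i)}\in G_i^{1-x(i)}$ for some $i$. These sets are coanalytic. If
$X\in G^j$, then the unique $x$ with $X^{(i)}\in G_i^{x(i)}$ for all
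$i$ satisfies $(x,X)\in D^j$. Thus, they are disjoint.
\end{proof}

Call a family of bits \emph{readable} if all of its members are
$\Gamma$-readable for a single class $\Gamma$, which is:
\begin{enumerate}
\item $\Cl_\beta$ for some $\beta<\lambda$, in Case (1).
\item $\bS^0_1$, in Case (2).
\item $\bS^0_\beta$ for some $\beta<\lambda$, in Case (3).
\item $\bP^1_1$, in Case (4).
\end{enumerate}

\begin{lem}\label{allread}
For each $k\le m$, the bits of $A_k$, $z_k$, and $t_k$ form a readable
family.
\end{lem}
\begin{proof}
We use induction on $k$. The bits of $A_0$ are constant. Assume that
the bits of $A_k$ are readable. Note that for each $p\in P$,
$$A_p\sbst A_{k+1}=H(A_k[z_k],t_k)\sbst A_k[z_k].$$

For all but finitely many $n\in A_p$, $z_k(i)$ is the $i$-th entry of
$\sigma_l$, where $l=|A_k\cap[0,n)|$. This entry (say $0$, when
undefined) is a Boolean function of $n$ bits of $A_k$. By Lemma
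\ref{read}(1,2), the bits of $z_k$ are readable. By Lemma
\ref{read}(1), so are the bits of $A_k[z_k]$. Once we show that the
bits of $t_k$ are readable, it follows from (H2) that so are the bits
of $A_{k+1}$. Write $z$, $t$, and $\alpha$ for $z_k$, $t_k$, and
$\alpha_k$.

\emph{Case (1).} Let the bits of $z$ be $\Cl_\beta$-readable, where
$\beta<\lambda$. For $\xi\le\alpha$ and $s\in\Fin$, let
$\psi_{\xi,s}$ be the bit ``$r(s)=\xi$ and $t(s)=1$''. We prove, by
induction on $\xi$, that it is
$\Cl_{\beta+2\cdot\xi+1}$-readable. The bit $\psi_{0,s}$ is a bit of
$z$. Let $\xi>0$. A countable disjunction of bits is, at each $p$,
equal to all but finitely many of its finite partial disjunctions.
Thus, by Lemma \ref{read}(1,2), the bits
$\bigvee_{\eta<\xi}\psi_{\eta,u}$, $u\in\Fin$, are
$\Cl_{\beta+2\cdot\xi}$-readable. For all but finitely many
$n\in A_p$ we have $t(s\cup\{n\})=t(s)$, and therefore
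$$\psi_{\xi,s}\iff r(s)=\xi\ \text{ and }\ \bigvee_{\eta<\xi}\psi_{\eta,s\cup\{n\}}.$$
Another application of Lemma \ref{read}(1,2) completes the induction.
It follows that $t(s)=\bigvee_{\xi\le\alpha}\psi_{\xi,s}$ is
$\Cl_{\beta+2\cdot\alpha+2}$-readable. As $\lambda$ is infinite and
closed under addition, $\beta+2\cdot\alpha+2<\lambda$.

\emph{Case (2).} Fix $s$. Let $D^j$ be the set of pairs $(z,X)$ such
that $s\cup(X\rest l)\in\dom c$ for some $l$, and for the least such
$l$ the value of $c$ is $j$. These sets are open and disjoint. By
Lemma \ref{selfclopen} and Lemma \ref{read}(3), $t(s)$ is
$\bS^0_1$-readable.

\emph{Cases (3) and (4).} Here $t$ is a ranking $\rho$. We first read
the bits ``$\rho(i,s)<\infty$''. By Lemma \ref{selfborel}(1), this bit
is the truth value of ``$s\cup X\in E_i$'', for all $X\in\infs{A_p}$
with $\min X$ large enough.

In Case (3), define $D_{\xi,i}\sbst 2^\N\times\roth$ by recursion on
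$\xi\le\alpha$. Put $(z,Y)$ in $D_{\xi,i}$ if $(i,s')\in O$ for some
$s'\sqsubseteq Y$, or there are $j$ and $\eta<\xi$ such that
$j\prec i$, $r(j)=\eta$, and $(z,Y)\notin D_{\eta,j}$. Then
$D_{\xi,i}\in\bS^0_{1+\xi}$. If $z$ is a code and $r(i)=\xi$, then
$(z,Y)\in D_{\xi,i}$ if, and only if, $Y\in E_i$. Let
$$D^1=\{(z,X) : (\exists\xi\le\alpha)\ r(i)=\xi\text{ and }(z,s\cup X)\in D_{\xi,i}\},$$
and let $D^0$ be its complement. Both sets are in
$\bS^0_{1+\alpha+1}$. Apply Lemma \ref{read}(3), and use that
$\lambda$ is closed under addition.

In Case (4), call $e\in 2^\N$ an \emph{evaluation} for $(z,Y)$ if for
each $i'$, $e(i')=1$ exactly when $(i',s')\in O$ for some
$s'\sqsubseteq Y$ or $e(j')=0$ for some $j'\prec i'$. If $\prec$ is
well-founded, then there is a unique evaluation, and it records which
of the sets $E_{i'}$ contain $Y$. Let $D^j$ be the set of pairs
$(z,X)$ such that $\prec$ is well-founded, and every evaluation $e$
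for $(z,s\cup X)$ has $e(i)=j$. These sets are coanalytic and
disjoint, and Lemma \ref{read}(3) applies.

Thus, in both cases, the bits ``$\rho(v)=\infty$'' are readable. By
Definition \ref{borelcode}, each bit of $F=\rho^{-1}(0)$ is a Boolean
function of finitely many of these bits and of bits of $z$. Thus, the
bits of $F$ are readable. Finally, the condition in Lemma
\ref{selfborel}(2) defines a closed set of pairs $(F,X)$. Apply Lemma
\ref{read}(3) to this set and its complement, with $y=F$. It follows
that the bits ``$\rho(v)\le\rho(w)$'' are readable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For each $m$, Lemma \ref{allread} provides a pair $(G_m^0,G_m^1)$
which reads the bit $z_m(0)$ on the paths of length $m+1$. Let
$$G=\{X\in\roth : X^-\in G^1_{\min X}\}.$$
In the four cases, $G$ is in $\Cl_\lambda$, $\bS^0_1$,
$\bD^0_\lambda$, and $\bP^1_1$, respectively. In the last case, the
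complement of $G$ is analytic, and has the same monochromatic sets.

Let $p$ be a path of length $k$. Pick $m\in A_p$ with $m\ge k$. For
each $j\in\{0,1\}$, extend $p$ to a path $q$ of length $m+1$ with
$z_m(0)=j$. Pick a sufficiently sparse $Y\in\infs{A_q/m}$, so that
$Y\in G^j_m$. Then $\{m\}\cup Y$ is a subset of $A_p$, and it belongs
to $G$ if, and only if, $j=1$. Thus, $A_p$ is not monochromatic for
$G$, and neither is any member of $\cS$.
\end{proof}

\section{An application to Borel pointclasses}\label{secwadge}

A \emph{Borel pointclass} is a family of Borel subsets of $\roth$
closed under preimages by continuous maps from $\roth$ to itself. The
classes $\bS^0_\alpha$ are only a small part of the Wadge hierarchy of
these families. We show that, nevertheless, no new Ramsey property
arises.

A Borel pointclass consisting of clopen sets is either contained in
$\Cl_0$, or is the class of all clopen sets. For the others, we make
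the following definition.

\begin{defn}
For a Borel set $G$, let $o(G)$ be the least $\alpha\ge 1$ such that
$G\in\bS^0_\alpha\cup\bP^0_\alpha$. For a Borel pointclass $\Gamma$
containing a set which is not clopen, let
$$\|\Gamma\|=\sup\{o(G)\cdot\omega : G\in\Gamma\}.$$
\end{defn}

Thus, $\|\Gamma\|=\omega^\gamma$ for some $\gamma$ with
$1\le\gamma\le\omega_1$.

\begin{thm}\label{wadge}
Let $\Gamma$ and $\Gamma'$ be Borel pointclasses, each containing a
set which is not clopen.
\begin{enumerate}
\item A superfilter is $\Gamma$-Ramsey if, and only if, it is
$\bS^0_{<\|\Gamma\|}$-Ramsey.
\item Every $\Gamma$-Ramsey superfilter is $\Gamma'$-Ramsey if, and
only if, $\|\Gamma'\|\le\|\Gamma\|$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) The ``if'' part holds since $o(G)<\|\Gamma\|$ for all
$G\in\Gamma$. For the converse, recall that $\roth$ is homeomorphic to
$\N^\N$. Wadge's Lemma \cite[Theorem 21.14]{Kechris} implies that if a
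Borel set $G$ is not in $\bP^0_\delta$, then every member of
$\bS^0_\delta$ is a continuous preimage of $G$, and dually.

Let $\cS$ be $\Gamma$-Ramsey. As $\Gamma$ contains all open sets or
all closed sets, $\cS$ is $\bS^0_1$-Ramsey. Let $G\in\Gamma$ and
$\alpha=o(G)$. We show that $\cS$ is $\bS^0_\beta$-Ramsey for all
$\beta<\alpha\cdot\omega$. If $\alpha=1$, use Theorem \ref{lift}. If
$\alpha=\delta+1>1$, then $\bS^0_\delta\sbst\Gamma$ and
$\delta\cdot\omega=\alpha\cdot\omega$, and Theorem \ref{lift} applies
again.

Assume that $\alpha$ is a limit ordinal. The sets $G_m$ of Lemma
\ref{decborel} are then in $\bS^0_{<\alpha}$, and thus
$G_m=f_m^{-1}(G)$ for continuous maps $f_m$. The coloring in that
lemma is the preimage of $G$ under the continuous map
$X\mapsto f_{\min X}(X^-)$, and so belongs to $\Gamma$. Hence, $\cS$
decides $\bS^0_{<\alpha}$. Apply Lemma \ref{climb}.

(2) Use (1) and Theorem \ref{sharp}(3).
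\end{proof}

\section{Back to selection principles}\label{secsel}

For a superfilter $\cS$, Scheepers's principle $\sone(\cS,\cS)$
\cite{Scheepers} asserts that from any members $S_0,S_1,\dots$ of
$\cS$ one can choose points $s_j\in S_j$ with
$\{s_j : j\in\N\}\in\cS$. A superfilter is \emph{strongly Ramsey}
\cite{ST} if, for all pairwise disjoint sets $A_n$ whose tails
$\bigcup_{n\ge m}A_n$ are all in $\cS$, some member of $\cS$ is
contained in $\bigcup_nA_n$ and meets each $A_n$ in at most one point.

Samet and Tsaban prove that strongly Ramsey superfilters satisfy
$\sone(\cS,\cS)$, and conjecture, at the end of the first section of
\cite{ST}, that the converse fails. In contrast to Theorem
\ref{sharp}, this separation cannot be proved in ZFC.

An ultrafilter is a \emph{$P$-point} if each countable family of its
members has an almost contained set in the ultrafilter. It is
\emph{rapid} if for each $f:\N\to\N$ it has a member
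$\{e_0<e_1<\cdots\}$ with $e_j\ge f(j)$ for all $j$.

\begin{thm}\label{conj}
The following are equivalent:
\begin{enumerate}
\item Some superfilter $\cS$ satisfies $\sone(\cS,\cS)$ and is not
strongly Ramsey.
\item Some ultrafilter $\cU$ satisfies $\sone(\cU,\cU)$.
\item There is a rapid $P$-point.
\end{enumerate}
\end{thm}
\begin{proof}
$(1\Impl 2)$ Let the sets $A_n$ witness that $\cS$ is not strongly
Ramsey. Applying $\sone(\cS,\cS)$ to their tails, we obtain finite
sets $D_n\sbst A_n$ with $\bigcup_nD_n\in\cS$. Then
$$\cT=\Bigl\{B\sbst\N : \bigcup_{n\in B}D_n\in\cS\Bigr\}$$
is a superfilter. Given $B_0,B_1,\dots\in\cT$, there are $n_j\in B_j$
and $s_j\in D_{n_j}$ with $\{s_j : j\in\N\}\in\cS$. Then
$\{n_j : j\in\N\}\in\cT$, and thus $\sone(\cT,\cT)$ holds. If the sets
$B_j$ were pairwise disjoint, then $\{s_j : j\in\N\}$ would meet each
$A_n$ in at most one point, which is impossible.

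Thus, $\cT$ has no infinite pairwise disjoint subfamily. It follows
that some $B\in\cT$ does not contain two disjoint members of $\cT$.
Then $\cU=\{C : C\cap B\in\cT\}$ is an ultrafilter, and it inherits
$\sone(\cU,\cU)$ from $\cT$.

$(2\Impl 1)$ Partition $\N$ into sets $I_1,I_2,\dots$ with $|I_n|=n$.
Let
$$\cS=\bigl\{A\sbst\N : (\forall k)\ \{n : |A\cap I_n|\ge k\}\in\cU\bigr\}.$$
This is a superfilter, and the sets $I_n$ witness that it is not
strongly Ramsey. Let $S_0,S_1,\dots\in\cS$. For each $i\ge 1$,
$$B_i=\{n : (\forall j\in I_i)\ |S_j\cap I_n|\ge i\}\in\cU.$$
Choose $n_i\in B_i$ with $\{n_i : i\ge 1\}\in\cU$. For each $i$,
choose distinct points $s_j\in S_j\cap I_{n_i}$, $j\in I_i$. The set
$\{s_j : j\in\N\}$ meets $I_{n_i}$ in at least $i$ points, and
$\{n_i : i\ge k\}\in\cU$ for all $k$. Thus, this set is in $\cS$.

$(2\Leftrightarrow 3)$ This is folklore. Assume $\sone(\cU,\cU)$.
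Selecting from a decreasing sequence of members of $\cU$ shows that
$\cU$ is a $P$-point. Selecting from the sets $[f(j),\infty)$, for
increasing $f$, shows that it is rapid. Conversely, let $\cU$ be a
rapid $P$-point, and $S_0,S_1,\dots\in\cU$. Take $D\in\cU$ and $f$
such that $D\sm S_j\sbst[0,f(j))$ for all $j$. There is
$\{e_0<e_1<\cdots\}\in\cU$, contained in $D$, with $e_j\ge f(j)$ for
all $j$. Then $e_j\in S_j$.
\end{proof}

\begin{cor}
The Samet--Tsaban Conjecture is independent of ZFC.
\end{cor}
\begin{proof}
The Continuum Hypothesis provides rapid $P$-points. Miller
\cite{Miller} proved that there are no rapid ultrafilters in Laver's
model.
\end{proof}

\section{Final comments}

By the results of \cite{ST} and \cite{Mathias} quoted in the first
section, none of the superfilters in Theorem \ref{sharp} is
shrinkable. Thus, when shrinkability is dropped from the main theorem
of \cite{ST}, the relation for pairs retains its consequences for all
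finite dimensions, and loses those for every infinite level of the
clopen hierarchy.

Generating a Ramsey superfilter from a tree of almost disjoint
families is an idea of Farah \cite[Example 2.2]{Farah}. Hru\v{s}\'ak,
Meza-Alc\'antara, Th\"ummel, and Uzc\'ategui \cite{HMTU} gave a
definable construction, obtaining a coanalytic tall ideal whose
positive sets satisfy Ramsey's Theorem. What is added here is that the
vertices of the tree can be chosen to describe themselves, so that a
single coloring of controlled complexity can follow all of its paths.

Several of our tools have well known relatives. Ranks defined by an
ultrafilter belong to the approach to infinite dimensional Ramsey
theory developed by Louveau \cite{Louveau}. Ill-founded versions of
such ranks appear in Avigad's proof that open sets are Ramsey
\cite{Avigad}. The alternating runs in Lemma \ref{selfborel}(2) are a
form of Moschovakis's Stage Comparison Theorem \cite{Mosch}. The
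decoding of information from sparse sets goes back to Solovay
\cite{Solovay} and, for clopen colorings, to Clote \cite{Clote}.

Greb\'ik and Uzc\'ategui \cite{GU} proved that Nash-Williams's Theorem
has Borel selectors, whereas Galvin's does not. Theorem
\ref{sharp}(2) exhibits a gap between the same two theorems that
persists when the former may be applied any finite number of times,
with arbitrary parameters. In the other direction, Theorem
\ref{lift}(2) shows that this freedom closes the gap between Galvin's
Theorem and all finite levels of the Galvin--Prikry Theorem.

\begin{thebibliography}{99}

\bibitem{Avigad} J. Avigad, \emph{An effective proof that open sets are Ramsey}, Archive for Mathematical Logic \textbf{37} (1998), 235--240.

\bibitem{CDU} J. C. Cano, C. A. Di Prisco, and C. Uzc\'ategui, \emph{Combinatorics of Ramsey ideals}, arXiv:2606.25477 (2026).

\bibitem{Clote} P. Clote, \emph{A recursion theoretic analysis of the clopen Ramsey theorem}, Journal of Symbolic Logic \textbf{49} (1984), 376--400.

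\bibitem{Farah} I. Farah, \emph{Semiselective coideals}, Mathematika \textbf{45} (1998), 79--103.

\bibitem{FMRS} R. Filip\'ow, N. Mro\.zek, I. Rec\l{}aw, and P. Szuca, \emph{Ideal version of Ramsey's theorem}, Czechoslovak Mathematical Journal \textbf{61} (2011), 289--308.

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, Journal of Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem{GU} J. Greb\'ik and C. Uzc\'ategui, \emph{Bases and Borel selectors for tall families}, Journal of Symbolic Logic \textbf{84} (2019), 359--375.

\bibitem{GV} J. Greb\'ik and Z. Vidny\'anszky, \emph{Tall $F_\sigma$ subideals of tall analytic ideals}, Proceedings of the American Mathematical Society \textbf{151} (2023), 4043--4046.

\bibitem{HMTU} M. Hru\v{s}\'ak, D. Meza-Alc\'antara, E. Th\"ummel, and C. Uzc\'ategui, \emph{Ramsey type properties of ideals}, Annals of Pure and Applied Logic \textbf{168} (2017), 2022--2049.

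\bibitem{Kechris} A. S. Kechris, \textbf{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Louveau} A. Louveau, \emph{Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey}, Israel Journal of Mathematics \textbf{23} (1976), 97--116.

\bibitem{Mathias} A. R. D. Mathias, \emph{Happy families}, Annals of Mathematical Logic \textbf{12} (1977), 59--111.

\bibitem{Miller} A. W. Miller, \emph{There are no $Q$-points in Laver's model for the Borel conjecture}, Proceedings of the American Mathematical Society \textbf{78} (1980), 103--106.

\bibitem{Mosch} Y. N. Moschovakis, \textbf{Elementary Induction on Abstract Structures}, North-Holland, 1974.

\bibitem{NW} C. St.\ J. A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proceedings of the Cambridge Philosophical Society \textbf{61} (1965), 33--39.

\bibitem{Pelayo} J. Pelayo G\'omez, \emph{Reductions and necessary conditions for tall Borel Ramsey ideals}, arXiv:2607.12099 (2026).

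\bibitem{Ramsey} F. P. Ramsey, \emph{On a problem of formal logic}, Proceedings of the London Mathematical Society \textbf{30} (1930), 264--286.

\bibitem{ST} N. Samet and B. Tsaban, \emph{Superfilters, Ramsey theory, and van der Waerden's Theorem}, Topology and its Applications \textbf{156} (2009), 2659--2669.

\bibitem{Scheepers} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory}, Topology and its Applications \textbf{69} (1996), 31--62.

\bibitem{Silver} J. Silver, \emph{Every analytic set is Ramsey}, Journal of Symbolic Logic \textbf{35} (1970), 60--64.

\bibitem{Solovay} R. M. Solovay, \emph{Hyperarithmetically encodable sets}, Transactions of the American Mathematical Society \textbf{239} (1978), 99--122.

\bibitem{Tod} S. Todorcevic, \textbf{Introduction to Ramsey Spaces}, Princeton University Press, 2010.

\end{thebibliography}

\end{document}
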